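\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{proposition}[teo]{Proposition}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\ad}{{\rm ad}^0}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\rb}{\bar{\rho}}

\begin{document}
\title{{\bf The level $1$ weight $2$ case of Serre's conjecture without lowering the level}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Dieulefait and Khare--Wintenberger that there is no odd, irreducible, two-dimensional mod $p$ Galois representation of level $1$ and weight $2$, for $p$ odd. By applying Moret-Bailly's theorem to a complete curve in a Hilbert modular variety, we realize such a representation, over a totally real field, in an abelian variety with good reduction everywhere. The only modularity lifting theorem needed is then the minimal one in level $1$, and no theorem on change of level or on base change is invoked. The final contradiction comes from Minkowski's discriminant bound.
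\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the following result (Theorem \ref{main} below): if $p$ is odd, no odd, irreducible, two-dimensional representation $\rb$ of $G_\Q$ over a finite field of characteristic $p$ has conductor $1$ and Serre weight $2$.

Serre's conjecture [Se] attaches a level and a weight to each odd irreducible $\rb$, and asserts that $\rb$ comes from a cusp form with these invariants. As $S_2(1)=0$, the result is the case $(1,2)$ of the conjecture. For $p=3$ it is due to Serre ([SeIII], p.~710), who adapted an argument of Tate [Tat] for $p=2$. For general $p$ it was proved independently by Dieulefait [Di2] and by Khare and Wintenberger [K-W].

The proofs known to us all lift $\rb$ to a $p$-adic representation of conductor $1$ and then replace $p$ by a small prime. Both steps depend on Taylor's potential modularity theorem ([Ta3], [Ta4]), which finds $\rb$ in the torsion of an abelian variety $A$ over a totally real field $F$. Taylor's construction does not control the primes of bad reduction of $A$, and these have to be removed afterwards. For this, [Di2] uses the level-lowering theorems of Jarvis, Rajaei and Fujiwara, and [K-W] uses the base change method of [S-W2]. Later accounts, such as [Sn] and [D-P], rely on non-minimal modularity lifting theorems, into which the change of level has been built. The passage to a small prime is usually made with solvable base change and Brauer's theorem [Di1]. One concludes with Serre's result and the theorem of Skinner and Wiles [S-W1], or with Fontaine's theorem [Fo]. Recent presentations of the conductor $2$ variant needed for Fermat's Last Theorem ([B-T], [St]) analyze the $3$-adic representation directly, but keep the other steps.

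Our strategy is as follows. In section 2 we construct $A$ with no bad primes at all. A Hilbert modular variety of dimension at least $2$ is compactified by finitely many points, so it contains a complete curve through any finite set. Along a complete curve, bad reduction can only occur above a fixed finite set of primes. If the curve passes through a CM point, these primes can be dealt with by local conditions in Moret-Bailly's theorem. From then on every modular form in the proof has level $1$. In section 3 we lift $\rb$, and use Schur's lemma to produce a projective $3$-adic representation of $G_\Q$ unramified outside $3$. In section 4 we show, with Minkowski's bound, that it has a fixed point, which is absurd. The same section disposes of the case $p=3$.

The main new idea is the use of a complete curve in place of a change of level. The other steps of section 2 follow Taylor [Ta3]. Obtaining a lift from finiteness over $F$ and B\"ockle's presentation is the idea of [Di2] and [K-W]. The projective representation, and the control of its ramification by varying $F$, are due to Wintenberger [Win]. He goes on to lift it to $\GL_2$ and to apply the theorems of Fontaine and Abrashkin. Section 4, which combines Tate's discriminant method with a classical argument on pro-$3$ groups, makes both of these steps unnecessary.

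\section{Complete curves, good reduction and potential modularity}

All representations are continuous. We write $\chi$ for cyclotomic characters and $I_v$ for an inertia group at $v$. A finite Galois module over a finite unramified extension of $\Q_\ell$ is called {\it flat} if it is the generic fibre of a finite flat commutative group scheme over the ring of integers. A representation over a complete local ring, or over an $\ell$-adic field, is flat if all finite quotients of a stable lattice are flat.

Let $p$ be odd, let $k$ be a finite field of characteristic $p$, and let $\rb:G_\Q\to\GL_2(k)$ be odd and irreducible, of level $1$ and weight $2$. Being odd, it is absolutely irreducible, so we may enlarge $k$ and assume that $g=[k:\F_p]$ is even. Weight $2$ means that $\rb$ is flat at $p$ with $\det\rb|_{I_p}=\chi$ ([Se], \S2.8; [Ed], \S8). Since $\Q$ has no unramified extension, $\det\rb=\chi$. Put $W=W(\bar\F_p)$ and $K=W[1/p]$, so that $G_K=I_p$. By the definition of the weight, one of the following holds:
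\begin{enumerate}
\item[(a)] $\rb|_{I_p}$ is the sum of the two fundamental characters of level $2$;
\item[(b)] $\rb|_{I_p}$ is an extension of $k$ by $k\otimes\mu_p$ with Kummer class in $W^\times\otimes k$.
\end{enumerate}

Until the end of section 3 we assume $p\geq5$. Then $\rb$ {\it is absolutely irreducible on} $G_{\Q(\zeta_p)}$, by a standard argument. Otherwise this restriction is diagonalizable over $\bar k$. It is not scalar, because $\Q(\zeta_p)/\Q$ is cyclic and the image of $\rb$ is not abelian. So $G_\Q$ permutes the two eigenlines through the quadratic subfield of $\Q(\zeta_p)$. The image has order prime to $p$, hence $\rb(I_p)$ is cyclic, generated by an element exchanging the lines. Its projective order is thus $2$, whereas (a) and (b) make it a multiple of $p+1$ or $p-1$. This argument does not use the level.

\medskip

We now state the three main results that we quote. Let $F$ be totally real. By an {\it eigenform} we mean a cuspidal Hilbert eigenform $h$ over $F$ of parallel weight $2$, level $1$ and trivial central character. Its eigenvalues are denoted by $a_v(h)\in\bar\Q$.

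\begin{teo}\label{galois}
For each eigenform $h$ and each $\iota:\bar\Q\to\bar\Q_\ell$ there is an irreducible representation $r_{h,\iota}:G_F\to\GL_2(\bar\Q_\ell)$ of determinant $\chi$ which at every $v\nmid\ell$ is unramified, with trace of Frobenius $\iota(a_v(h))$. If $\ell$ is odd and unramified in $F$, it is flat at the primes above $\ell$.
\end{teo}

See [Ta1] for existence, [Ta2], \S3 for irreducibility, and [Br], Th\'eor\`eme 1 with [F-L], \S9 for flatness. We say that the $r_{h,\iota}$ and their reductions are {\it modular of level $1$}. A deformation of a mod $\ell$ representation is {\it minimal} if it has determinant $\chi$, is unramified outside $\ell$, and is flat above $\ell$.

\begin{teo}\label{RT}
Let $\ell\geq5$ be unramified in $F$, with $[F:\Q]$ even. Let $\sigma$ be a representation of $G_F$ over a finite field of characteristic $\ell$ which is modular of level $1$ and absolutely irreducible on $G_{F(\zeta_\ell)}$. Then the universal minimal deformation ring of $\sigma$ is finite over $\Z_\ell$, and all its $\bar\Q_\ell$-points are modular of level $1$.
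\end{teo}

This is the minimal flat case of [Fu], Theorem 0.2, that is, the theorem of Taylor and Wiles [T-W] over $F$. See also [Ki], \S\S3.3--3.4, and [Ta4], \S\S2--3 for $\ell$ split in $F$. The exceptional case for $\ell=5$ does not occur, since $[F(\zeta_5):F]=4$.

\begin{teo}[{[MB]; in this form [BLGGT], Proposition 3.1.1}]\label{MB}
Let $C/\Q$ be a smooth, geometrically connected variety, $H$ a Galois number field, and $S$ a finite set of places of $\Q$. For $v\in S$ let $L_v/\Q_v$ be finite Galois, and let $\Omega_v\subset C(L_v)$ be open, non-empty and Galois stable. Then there are a Galois number field $F$, linearly disjoint from $H$, and a point $x\in C(F)$ such that $F_w\cong L_v$ and $x\in\Omega_v$ for all $w\mid v\in S$.
\end{teo}

Fix a prime $q$. We are going to make $\rb$ modular of level $1$ over a field unramified at $p$ and $q$.

\medskip\noindent
{\bf Step 1: the moduli space.} Let $E/\Q$ be the curve $y^2=x^3-x$ if $q\neq2$, and $y^2+y=x^3$ if $q=2$. Choose $\ell\in\{11,23\}$ different from $p$. The curve $E$ has complex multiplication, has good reduction at $p$, $q$ and $\ell$, and is supersingular at $\ell$. Thus $E[\ell]$ is irreducible of weight $2$, and so absolutely irreducible on $G_{\Q(\zeta_\ell)}$.

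By weak approximation there is a totally real field $M$ of degree $g$ in which $p$ and $\ell$ are inert. Let $\OO$ be its ring of integers and $\mathfrak d$ its different, and identify $\OO/p$ with $k$. By an {\it $\OO$-variety} we mean an abelian variety $A$ of dimension $g$ with an action of $\OO$ and a $\mathfrak d^{-1}$-polarization $A\otimes_\OO\mathfrak d^{-1}\cong A^\vee$. Its Weil pairings give isomorphisms $\bigwedge^2_\OO A[n]\cong\OO\otimes\mu_n$. The tensor product of an elliptic curve with $\OO$ is an $\OO$-variety. Put
$$B=E\otimes\OO,\qquad V=\rb\oplus B[\ell].$$
Since $\det\rb=\chi$, we can fix an isomorphism $\bigwedge^2_\OO V\cong\OO\otimes\mu_{p\ell}$ which is the Weil pairing on $B[\ell]$.

Let $X/\Q$ be the fine moduli space of $\OO$-varieties $A$ with an isomorphism $V\cong A[p\ell]$ respecting the pairings ([Rap], \S1; [Ta3], \S1). It is smooth and geometrically connected: $X(\C)$ is the quotient of a product of $g$ upper half planes by the principal congruence subgroup of level $p\ell$ in $\SL_2(\OO)$.

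If $L$ is a finite extension of some $\Q_v$, or $L=K$, {\it the points of good reduction form an open subset of $X(L)$.} Indeed, fix $n\geq3$ prime to the residue characteristic. Good reduction is equivalent to potentially good reduction together with $A[n]$ being unramified ([S-T], \S2). The first condition says that $A$ gives an integral point of the coarse moduli scheme over $\Z$ of polarized abelian varieties, and is therefore open. The second is open by Krasner's lemma.

\medskip\noindent
{\bf Step 2: local points.} Let $Z\subset X$ be the finite set of closed points obtained from all level structures on $B$. As $E$ has complex multiplication, they have potentially good reduction at every prime.

One of these level structures is defined over $\R$. Take the identity on $B[\ell]$. Complex conjugation has eigenvalues $1,-1$ on both $\rb$ and $B[p]$, so these are isomorphic over $\R$, and rescaling one eigenline matches the pairings. For $v\in\{\ell,q\}$ with $v\neq p$, one of them is defined over an unramified extension of $\Q_v$, because $\rb$ and $B[p]$ are both unramified at $v$. Moreover $B$ has good reduction at such a $v$.

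Next we find a point of $X(K)$ with good reduction. It is enough to match the $p$-torsion, since $I_p$ will act trivially on the $\ell$-torsion on both sides. In case (a) take $A=E'\otimes\OO$, where $E'/W$ is an elliptic curve with supersingular reduction. Then $A[p]$ is the sum of the two fundamental characters of level $2$, and again we rescale one line.

In case (b) let $E'/\bar\F_p$ be ordinary. By Serre--Tate theory ([Ka], Theorem 2.1), the formal liftings to $W$ of $E'\otimes\OO$ with its $\OO$-action are parametrized by $t\in(1+pW)\otimes\OO$. The polarizations lift, because an $\OO$-balanced bilinear form on a free $\OO\otimes\Z_p$-module of rank one is symmetric. So each $t$ gives an $\OO$-variety $A/K$ with good reduction. Its $p$-torsion is an extension of $k$ by $k\otimes\mu_p$ whose class, up to a fixed factor in $k^\times$, is the image of $t$ in $W^\times\otimes k$. Every class in $W^\times\otimes k$ arises, since $\bar\F_p^\times$ is $p$-divisible. For both $A[p]$ and $\rb$, use the pairing with the quotient $k$ to identify the submodule with $k\otimes\mu_p$, and choose $t$ so that the two classes agree. The resulting isomorphism of extensions respects the pairings.

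The algebraic numbers in $K$ are dense and $X$ is smooth, so by the implicit function theorem the algebraic points are dense in $X(K)$. By openness, there is a closed point $x_p\in X$ which gives a point of good reduction over a finite unramified extension of $\Q_p$.

\medskip\noindent
{\bf Step 3: a complete curve.} Let $\omega$ be the canonical bundle of $X$ and let
$$X^*={\rm Proj}\bigoplus_{n\geq0}H^0(X,\omega^{\otimes n}).$$
Since $g\geq2$, Koecher's principle shows that $X^*_\C$ is the Baily--Borel compactification [B-B], obtained by adding finitely many cusps. Hence $X^*$ is a projective variety over $\Q$ containing $X$ as an open subset with finite complement. By Bertini's theorem (see [A-K]), $g-1$ general hypersurfaces over $\Q$ of large degree containing $Z\cup\{x_p\}$ cut out on $X^*$ a smooth, geometrically connected curve $C$ which misses the cusps. Thus $C$ is projective, and
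$$Z\cup\{x_p\}\subset C\subset X.$$

For some integer $N$, the universal abelian scheme over $C$ extends to an abelian scheme over a projective model of $C$ over $\Z[1/N]$. By the valuative criterion of properness, {\it every point of $C$, over any number field, has good reduction at all primes not dividing $N$.}

Let $S$ consist of $\infty$ and the primes dividing $6p\ell qN$. Put $L_\infty=\R$ and $\Omega_\infty=C(\R)$. For finite $v\in S$, let $\Omega_v$ be the set of points of good reduction in $C(L_v)$, where $L_v/\Q_v$ is a finite Galois extension of even degree such that $\Omega_v\neq\emptyset$ and $E$ has good reduction over $L_v$. Such a field exists because $Z\subset C$. By Step 2, $\Omega_\infty\neq\emptyset$, and we can take $L_v$ unramified for $v\in\{p,\ell,q\}$.

Apply Theorem \ref{MB}, with any $H$ containing the fields cut out by $\rb$ and $E[\ell]$. We get a totally real Galois field $F$ of even degree, unramified at $p$, $\ell$ and $q$, and an $\OO$-variety $A/F$ with
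$$A[p]\cong\rb|_{G_F},\qquad A[\ell]\cong E[\ell]\otimes\OO.$$
Both $A$ and $E$ have good reduction at every prime of $F$. By linear disjointness, $A[p]$ and $A[\ell]$ are absolutely irreducible on $G_{F(\zeta_p)}$ and $G_{F(\zeta_\ell)}$ respectively.

\medskip\noindent
{\bf Step 4: modularity.} The theta series of the Hecke character of $E/F$ is a cusp form of parallel weight $2$ and trivial central character ([J-L], \S12). It has level $1$ because $E/F$ has good reduction everywhere. So $A[\ell]$ is modular of level $1$. The Tate module $T_\ell A$ is a minimal deformation of it, hence is modular of level $1$ by Theorem \ref{RT}. The traces of Frobenius on $T_\ell A$ and $T_pA$ are the same elements of $\OO$. Therefore $T_pA$ is modular of level $1$, and so is $\rb|_{G_F}$.

\medskip

Call a number field $F$ {\it admissible} if it is totally real and Galois over $\Q$, and the hypotheses of Theorem \ref{RT} hold for $F$, $p$ and $\rb|_{G_F}$. The four steps give:

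\begin{proposition}\label{potmod}
For every prime $q$ and every Galois number field $H$, there is an admissible field which is unramified at $q$ and linearly disjoint from $H$.
\end{proposition}

\section{Minimal deformations and projective descent}

Let $R$ be the universal minimal deformation ring of $\rb$, and let $\ad$ be the trace zero part of its adjoint representation. The local flat deformation problem at $p$ is unobstructed, with tangent space of dimension $h^0(\Q_p,\ad)+1$ (see [Ra]). By obstruction theory and Poitou--Tate duality [Bo], it follows that
$$R\cong W(k)[[X_1,\ldots,X_a]]/(f_1,\ldots,f_b),$$
where $a$ is the dimension of the Selmer group of $\ad$ and $b$ is at most the dimension of the dual Selmer group. Wiles's formula for the difference of these dimensions gives
$$a-b\ \geq\ h^0(\Q,\ad)-h^0(\Q,\ad(1))+1-h^0(\R,\ad)\ =\ 0-0+1-1.$$
Here the two global terms vanish by irreducibility on $G_{\Q(\zeta_p)}$, and the last term is $1$ because $\rb$ is odd. Thus $\dim R\geq1$.

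Let $F$ be admissible, and let $R_F$ be the minimal deformation ring of $\rb|_{G_F}$. Restriction of deformations defines a map $R_F\to R$. As $H^0(G_F,\ad)=0$, the inflation-restriction sequence shows that $H^1(G_\Q,\ad)\to H^1(G_F,\ad)$ is injective. So our map is injective on tangent spaces, which means that $R_F\to R$ is surjective. By Theorem \ref{RT}, $R$ is finite over $\Z_p$. Since $\dim R\geq1$, it has a $\bar\Q_p$-point
$$\rho:G_\Q\to\GL_2(\bar\Q_p).$$
By the same theorem, the restriction of $\rho$ to {\it every} admissible field is modular of level $1$.

Fix an isomorphism $j:\bar\Q_p\cong\bar\Q_3$. If $F$ is admissible and $\rho|_{G_F}\cong r_{h,\iota}$, put $r_F=r_{h,j\iota}$. At primes not dividing $3p$, the characteristic polynomials of Frobenius for $r_F$ are the images under $j$ of those for $\rho|_{G_F}$. The same then holds over any finite extension of $F$.

Now choose $F$ admissible and unramified at $3$. Write $r=r_F$, and realize it over a finite extension $\Lambda$ of $\Q_3$. Because $\rho$ is defined on all of $G_\Q$, Chebotarev's theorem shows that $r$ is isomorphic to each of its conjugates under $G_\Q$. By Schur's lemma, for $s\in G_\Q$ there is a unique $P(s)\in\PGL_2(\Lambda)$ such that
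$$r(sts^{-1})=P(s)\,r(t)\,P(s)^{-1}\qquad\mbox{for all }t\in G_F.$$
By uniqueness, $P$ is a homomorphism extending the projectivization of $r$. In particular it is continuous.

We claim that $P$ is unramified at every prime $q\neq3$. Choose $t_1,\ldots,t_4\in G_F$ whose images under $r$ form a basis of ${\rm M}_2(\Lambda)$. By continuity, there is a Galois number field $H\supset F$ such that this remains true when each $t_i$ is replaced by any element of $t_iG_H$. Let $F'$ be admissible, unramified at $q$ and linearly disjoint from $H$. Then $G_{F'}$ meets each coset $t_iG_H$, so $r$ is absolutely irreducible on $G_{FF'}$. By Chebotarev's theorem, $r$ and $r_{F'}$ are isomorphic on $G_{FF'}$.

If $s\in I_q$, then $s\in G_{F'}$ and $r_{F'}(s)=1$. Hence $r(sts^{-1})=r(t)$ for all $t\in G_{FF'}$, and this forces $P(s)=1$. We have obtained:

\begin{lema}\label{descent}
There are a Galois number field $F$ unramified at $3$ and an absolutely irreducible $r:G_F\to\GL_2(\Lambda)$, flat above $3$ and of determinant $\chi$, whose projectivization extends to a representation $P:G_\Q\to\PGL_2(\Lambda)$ unramified outside $3$.
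\end{lema}

Proposition \ref{fixed}, proved in the next section, says that such a $P$ fixes a point of the projective line. This contradicts the irreducibility of $r$, so $\rb$ does not exist for $p\geq5$. If $p=3$, the same proposition applies directly to the projectivization of $\rb$, with the same contradiction. This proves our main result.

\begin{teo}\label{main}
Let $p$ be an odd prime and $k$ a finite field of characteristic $p$. There is no odd irreducible representation $G_\Q\to\GL_2(k)$ of conductor $1$ and Serre weight $2$. Thus Serre's conjecture holds in level $1$ and weight $2$ for every odd $p$.
\end{teo}

\section{Projective representations unramified outside $3$}

Let $\Lambda$ be a finite extension of $\F_3$ or of $\Q_3$, which we may enlarge freely. We consider a representation $P:G_\Q\to\PGL_2(\Lambda)$ satisfying
\begin{enumerate}
\item[$(*)$] $P$ is unramified outside $3$ and, for some finite unramified $L/\Q_3$, its restriction to $G_L$ is the projectivization of a flat representation $r:G_L\to\GL_2(\Lambda)$ of determinant $\chi$.
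\end{enumerate}
We will show that $P(G_\Q)$ has a fixed point. In this section $I\subset D$ are inertia and decomposition groups at $3$, and $W=W(\bar\F_3)$, $K=W[1/3]$.

By Minkowski's bound, the root discriminant $\delta$ of a number field of degree $n$ is at least
$$m(n)=\frac{\pi}{4}\left(\frac{n^n}{n!}\right)^{2/n}.$$
This increases with $n$, because $n^n/n!$ is the product of the first $n$ terms of the increasing sequence $1,\ 2,\ (3/2)^2,\ (4/3)^3,\ldots$ We need three values:
$$m(4)>2.5,\qquad m(24)>4.7,\qquad m(180)>5.5.$$

\medskip\noindent
{\bf Finite coefficients.} Let $n$ and $\delta$ be the degree and root discriminant of the field cut out by $P$. Write the semisimplification of $r|_I$ as $\psi_1\oplus\psi_2$, and put $\theta=\psi_1/\psi_2$. Conjugation by Frobenius cubes tame characters and preserves conjugacy classes in $P(D)$. So $\theta(s)^3=\theta(s)^{\pm1}$ for $s\in I$, whence $\theta^4=1$.

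In fact $\theta^2=1$. If $P$ is wildly ramified, $P(D)$ preserves the unique fixed point of wild inertia, so $\theta$ extends to a character of $D$ and $\theta^3=\theta$. If $P$ is tame and $\theta$ has order $4$, then $n\geq4$ and $\delta=3^{3/4}<2.3$, which is impossible.

It follows that $\psi_i^4=(\theta^{\pm1}\chi)^2=1$. A character of order $4$ has level $2$. By [Ray], Corollaire 3.4.4, the only characters of level $2$ occurring in a flat module are the fundamental ones, of order $8$. Therefore $\{\psi_1,\psi_2\}=\{1,\chi\}$. The constituents of the group scheme over $W$ are then $\Z/3$ and $\mu_3$ ([Ray], Th\'eor\`eme 3.3.3). Its connected-\'etale sequence shows that $r|_I$ is an extension of $1$ by $\chi$ with Kummer class in $W^\times\otimes\Lambda$. In a suitable coordinate,
$$P(I)=\{z\mapsto\pm z+c\ :\ c\in U\},$$
where $U\subset\Lambda$ is an additive subgroup, of order $u$, say.

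The non-trivial irreducible complex representations of this group are a character of conductor exponent $1$, and $(u-1)/2$ representations of dimension $2$. Each of the latter belongs to a cubic field $K(\sqrt[3]{x})$ with $x\in W^\times$. Since the elements of $1+9W$ are cubes, we can take $x=1+3e$ with $e\in W^\times$. Then $\sqrt[3]{x}-1$ is a root of the Eisenstein polynomial $y^3+3y^2+3y-3e$, with derivative $3(1+y)^2$, so the conductor exponent is $3$. By the conductor-discriminant formula, the extension of $K$ of degree $2u$ cut out by $P$ has discriminant exponent $1+3(u-1)$. Thus
$$\delta=3^{\,3/2-1/u}.$$

Suppose that $P(G_\Q)$ does not fix $\infty$. As $U$ acts freely on the affine line, the orbit of $\infty$ has at least $u+1$ points. Its stabilizer contains $P(I)$, so $n\geq2u(u+1)$. Each possibility violates Minkowski's bound:
$$\begin{array}{lll}
u=1:&n\geq4,&\delta=3^{1/2}<1.8;\\
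u=3:&n\geq24,&\delta=3^{7/6}<3.7;\\
u\geq9:&n\geq180,&\delta<3^{3/2}<5.2.
\end{array}$$
Hence $G_\Q$ acts by affine maps $z\mapsto\alpha z+c$. The character $\alpha$ is unramified outside $3$ and agrees with $\chi$ on $I$, so $\alpha=\chi$. In particular, $P(G_{\Q(\sqrt{-3})})$ is a $3$-group.

\medskip\noindent
{\bf $3$-adic coefficients.} The compact group $P(G_\Q)$ fixes a vertex or the midpoint of an edge in the tree of $\PGL_2(\Lambda)$. After a ramified quadratic extension of $\Lambda$ and a conjugation, it lies in $\PGL_2(\OO_\Lambda)$. As $\det r$ takes unit values, $r$ preserves $T=\OO_\Lambda^2$. The reduction of $P$ modulo the maximal ideal $\mathfrak m$ satisfies $(*)$, so the previous case applies to it. We draw two consequences.

First, {\it $P(I)$ has a fixed point.} The flat module $T/\mathfrak m^iT$ has, under $I$, exactly $i$ constituents $1$ and $i$ constituents $\chi$. Its \'etale quotient therefore has order $|\OO_\Lambda/\mathfrak m|^i$. Letting $i$ grow, we see that the module of $I$-coinvariants of $T$ is infinite. So $r|_I$ has a trivial quotient of dimension $1$.

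Second, {\it $P(G_\Q)=P(I)$.} The group $\Gamma=P(G_{\Q(\sqrt{-3})})$ is pro-$3$, and $P(G_\Q)=P(I)\Gamma$. Let $J\subset\Gamma$ be the image of $I\cap G_{\Q(\sqrt{-3})}$. If $J\neq\Gamma$, then $J$ lies in a maximal open subgroup of $\Gamma$, which is normal of index $3$. Since $\Q(\sqrt{-3})$ has only one prime above $3$, this subgroup defines an everywhere unramified cubic extension of $\Q(\sqrt{-3})$. That field would have degree $6$ and root discriminant $\sqrt3<m(4)$. Hence $J=\Gamma$, as required.

\medskip

The two cases together establish:

\begin{proposition}\label{fixed}
Let $\Lambda$ be a finite extension of $\F_3$ or of $\Q_3$. If $P:G_\Q\to\PGL_2(\Lambda)$ satisfies $(*)$, then $P(G_\Q)$ fixes a point of $\mathbb P^1(\bar\Lambda)$.
\end{proposition}

\section{Final Comments}

The proof is not elementary. Like its predecessors, it rests on the Galois representations of Hilbert modular forms, on the Taylor--Wiles theorem and on Moret-Bailly's theorem, which we have taken as given in Theorems \ref{galois}--\ref{MB}. The simplification lies in how little has to be added to them. Potential modularity is proved here rather than quoted. We have not appealed to level lowering or raising, non-minimal lifting theorems, solvable base change, the Langlands--Tunnell theorem, Ramakrishna's global lifts, Brauer induction, residually reducible lifting theorems, or the bounds of Fontaine and Odlyzko.

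The construction of section 2 also applies to representations that do exist. The level $1$ hypothesis served there only to ensure that $\det\rb=\chi$ and that $\rb$ is unramified at $\ell$, and at $q$ when $q\neq p$. Any prime $\ell\equiv11\pmod{12}$ not dividing $p$ or the conductor would do as well. So for $p\geq5$, every irreducible $\rb$ of weight $2$ and determinant $\chi$, of any conductor, becomes modular of level $1$ over a totally real field unramified at $p$, and the minimal lifting theorem suffices to prove it.

\section{Bibliography}

{\small\parindent=0pt\parskip=3pt

[A-K] Altman, A., Kleiman, S., {\it Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra {\bf 7} (1979) 775--790

[B-B] Baily, W., Borel, A., {\it Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. {\bf 84} (1966) 442--528

[BLGGT] Barnet-Lamb, T., Gee, T., Geraghty, D., Taylor, R., {\it Potential automorphy and change of weight}, Ann. of Math. {\bf 179} (2014) 501--609

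[Bo] B\"ockle, G., {\it On the isomorphism $R_\emptyset\to T_\emptyset$}, appendix to a paper of C. Khare, Invent. Math. {\bf 154} (2003) 218--222

[Br] Breuil, C., {\it Une remarque sur les repr\'esentations locales $p$-adiques et les congruences entre formes modulaires de Hilbert}, Bull. Soc. Math. France {\bf 127} (1999) 459--472

[B-T] Buzzard, K., Taylor, R., {\it Towards a Lean proof of Fermat's Last Theorem}, online blueprint

[Di1] Dieulefait, L., {\it Existence of families of Galois representations and new cases of the Fontaine-Mazur conjecture}, J. Reine Angew. Math. {\bf 577} (2004) 147--151

[Di2] Dieulefait, L., {\it The level $1$ weight $2$ case of Serre's conjecture}, Rev. Mat. Iberoam. {\bf 23} (2007) 1115--1124

[D-P] Dieulefait, L., Pacetti, A., {\it A simplified proof of Serre's conjecture}, arXiv:2108.07577

[Ed] Edixhoven, B., {\it The weight in Serre's conjectures on modular forms}, Invent. Math. {\bf 109} (1992) 563--594

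[Fo] Fontaine, J.-M., {\it Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. {\bf 81} (1985) 515--538

[F-L] Fontaine, J.-M., Laffaille, G., {\it Construction de repr\'esentations $p$-adiques}, Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982) 547--608

[Fu] Fujiwara, K., {\it Deformation rings and Hecke algebras in the totally real case}, arXiv:math/0602606

[J-L] Jacquet, H., Langlands, R., {\it Automorphic forms on $\GL(2)$}, Lecture Notes in Math. {\bf 114} (1970)

[Ka] Katz, N., {\it Serre-Tate local moduli}, Lecture Notes in Math. {\bf 868} (1981) 138--202

[K-W] Khare, C., Wintenberger, J.-P., {\it On Serre's conjecture for $2$-dimensional mod $p$ representations of $\Gal(\bar\Q/\Q)$}, Ann. of Math. {\bf 169} (2009) 229--253

[Ki] Kisin, M., {\it Moduli of finite flat group schemes, and modularity}, Ann. of Math. {\bf 170} (2009) 1085--1180

[MB] Moret-Bailly, L., {\it Groupes de Picard et probl\`emes de Skolem II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 22} (1989) 181--194

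[Ra] Ramakrishna, R., {\it Deforming Galois representations and the conjectures of Serre and Fontaine-Mazur}, Ann. of Math. {\bf 156} (2002) 115--154

[Rap] Rapoport, M., {\it Compactifications de l'espace de modules de Hilbert-Blumenthal}, Compositio Math. {\bf 36} (1978) 255--335

[Ray] Raynaud, M., {\it Sch\'emas en groupes de type $(p,\ldots,p)$}, Bull. Soc. Math. France {\bf 102} (1974) 241--280

[Se] Serre, J.-P., {\it Sur les repr\'esentations modulaires de degr\'e $2$ de $\Gal(\bar\Q/\Q)$}, Duke Math. J. {\bf 54} (1987) 179--230

[SeIII] Serre, J.-P., {\it Oeuvres}, Vol. III, Springer-Verlag (1986)

[S-T] Serre, J.-P., Tate, J., {\it Good reduction of abelian varieties}, Ann. of Math. {\bf 88} (1968) 492--517

[S-W1] Skinner, C., Wiles, A., {\it Residually reducible representations and modular forms}, Publ. Math. IHES {\bf 89} (1999) 5--126

[S-W2] Skinner, C., Wiles, A., {\it Base change and a problem of Serre}, Duke Math. J. {\bf 107} (2001) 15--25

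[Sn] Snowden, A., {\it On two dimensional weight two odd representations of totally real fields}, arXiv:0905.4266

[St] {\it Fermat's last theorem}, course notes, Stanford University (2025), available at web.stanford.edu/$\sim$dkim04/automorphy-lifting/

[Tat] Tate, J., {\it The non-existence of certain Galois extensions of $\Q$ unramified outside $2$}, Contemp. Math. {\bf 174} (1994) 153--156

[Ta1] Taylor, R., {\it On Galois representations associated to Hilbert modular forms}, Invent. Math. {\bf 98} (1989) 265--280

[Ta2] Taylor, R., {\it On Galois representations associated to Hilbert modular forms II}, in: Elliptic curves, modular forms and Fermat's Last Theorem, International Press (1995) 185--191

[Ta3] Taylor, R., {\it Remarks on a conjecture of Fontaine and Mazur}, J. Inst. Math. Jussieu {\bf 1} (2002) 125--143

[Ta4] Taylor, R., {\it On the meromorphic continuation of degree two $L$-functions}, Doc. Math., Extra Volume Coates (2006) 729--779

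[T-W] Taylor, R., Wiles, A., {\it Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. {\bf 141} (1995) 553--572

[Win] Wintenberger, J.-P., {\it Sur les repr\'esentations $p$-adiques g\'eom\'etriques de conducteur $1$ et de dimension $2$ de $G_\Q$}, arXiv:math/0406576

}

\end{document}
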